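# Exact minimal-model entanglement spectra of gapped two-dimensional quantum lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quantum hard-square and hard-hexagon models on cylinders with any number of legs. Across every cut between adjacent legs, the entanglement spectrum of the ground state is exactly that of the classical transfer matrix. We prove that the Hamiltonian has a gap independent of both dimensions of the cylinder, at every activity. The triangular-lattice model is therefore a gapped two-dimensional system with an integrable entanglement Hamiltonian that passes through a $c=4/5$ critical point. For every $n\ge3$ we also construct a gapped, finite-range, two-dimensional model whose low-lying entanglement levels equal those of the critical $A_n$ height model at every system size. This realizes all central charges $c=1-6/[n(n+1)]$ of the unitary minimal series.

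## I. INTRODUCTION

The entanglement spectrum (ES) of Li and Haldane [1] assigns a Hamiltonian to a cut through a many-body state. For gapped ladders and two-dimensional (2D) states, this entanglement Hamiltonian often resembles a quantum chain along the cut [2,3]. It is natural to ask which conformal field theories (CFTs) can arise in this way, and whether they can be obtained exactly.

Tanaka, Tamura and Katsura [4] found examples with $c<1$ in Lesanovsky's lattice gas [5], whose ground state is of Rokhsar–Kivelson (RK) type [6]. On two-leg square and triangular ladders they identified the reduced density matrix with the hard-square and hard-hexagon transfer matrices. They obtained $c=1/2$ and $c=4/5$, and proved integrability in the triangular case. They left wider ladders and 2D lattices open.

Later exact work on ladders concerned the $c=1$ Heisenberg family [7,8]. Height models have also been used to study the entanglement of a chain cut at a point [9], which is a different problem. In two dimensions there is a definite obstacle. The Schmidt matrix of an RK state is a transfer matrix multiplied by square roots of the partition functions of the two halves [10]. Numerical level statistics indicate that these factors destroy integrability even for Ising weights [11].

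In this paper we cancel these factors by an interaction within each row. We obtain three results.

1. The two-leg spectra of Ref. [4] are realized exactly for any number of legs and at every cut between them. The lattice, the exclusion rule and the Hilbert space are those of the original lattice gas.
2. The Hamiltonians are gapped uniformly in the size of the 2D system. The proof needs no small parameter and covers the activities at which the ES is critical.
3. Every diagonal unitary minimal model is obtained from a gapped 2D Hamiltonian of finite range.

The cancellation is an instance of the isometry condition for tensor networks [12]. Its classical counterpart underlies disorder lines [13] and the Gibbs description of stochastic dynamics [14]. An isometry condition does not imply a gap, so most of our work goes into the second result. We know of no earlier gap theorem covering these states, or of an earlier exact realization of the whole minimal series as a 2D entanglement spectrum.

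Section II defines the model and states the gap bound. Section III derives the entanglement spectra, and Sec. IV concludes. Appendix A proves the gap bound. Appendix B completes the construction of the minimal series.

## II. THE MODEL

### A. Hamiltonian

Take $N\ge2$ rows of the square or triangular lattice, each a ring of $L\ge4$ sites. The Hilbert space is spanned by particle configurations in which no two neighbors are occupied. Let $a_v$ remove a particle from site $v$, let $n_v=a_v^\dagger a_v$, and let $\mathcal P_v$ project onto states in which all neighbors of $v$ are empty. We define

$$
H_{\rm gas}=\sum_v b_v^\dagger b_v,\qquad b_v=\big[a_v-\sqrt{z_v}\,(1-n_v)\big]\mathcal P_v . \tag{1}
$$

In the first and last rows we put $z_v=z>0$, so that $N=2$ is precisely the model of Ref. [4]. In the other rows,

$$
z_v=z\,\frac{Z_{r+s-\kappa}}{Z_{r-\kappa}Z_{s-\kappa}},\qquad
Z_m=\frac{t_+^{m+2}-t_-^{m+2}}{t_+-t_-},\qquad t_\pm=\frac{1\pm\sqrt{1+4z}}2 . \tag{2}
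$$

Here $r$ and $s$ are the distances from $v$ to the nearest other particles on its left and right in the same row. We take $\kappa=1$ for the square lattice and $\kappa=2$ for the triangular lattice. If the row contains no other particle, $z_v=z(t_+^L+t_-^L)/Z_{L-\kappa}$.

The dependence of $z_v$ on a particle at distance $r$ decays as $|t_-/t_+|^r$. Thus $H_{\rm gas}$ has exponentially decaying interactions and is translation invariant in the bulk.

### B. Exact ground state

It is useful to work in greater generality. Consider a periodic two-leg ladder with $L$ columns. Its legs carry configurations $\sigma,\tau\in\{0,\dots,q-1\}^L$, and its bonds join sites in the same or adjacent columns. Let $\psi(\sigma,\tau)$ be a normalized wave function proportional to a product of site and bond factors, which may be complex. We assume:

> **(H)** Site factors are nonzero. A bond factor is nonzero whenever one of its arguments is $0$. All nonzero factors have modulus in $[1/w,w]$.

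A configuration is *allowed* if no bond factor vanishes. Put $P=|\psi|^2$.

Now stack $N$ rows $\eta_1,\dots,\eta_N$, alternating between the two legs. Let $\psi_y(\eta_y,\eta_{y+1})$ equal $\psi(\eta_y,\eta_{y+1})$ for odd $y$ and $\psi(\eta_{y+1},\eta_y)$ for even $y$. Let $P_y$ be the marginal of $P$ on the leg corresponding to row $y$. On allowed configurations define

$$
\Psi(\eta)=\frac{\prod_{y=1}^{N-1}\psi_y(\eta_y,\eta_{y+1})}{\prod_{y=2}^{N-1}\sqrt{P_y(\eta_y)}} . \tag{3}
$$

This state is normalized, because

$$
\mu(\eta):=|\Psi(\eta)|^2=P_1(\eta_1)\prod_{y=1}^{N-1}P(\eta_{y+1}\mid\eta_y) \tag{4}
$$

is the law of a Markov chain of rows.

For an allowed configuration $\zeta$ of all sites except $v$, let $|\Psi_{v,\zeta}\rangle$ be the unit vector proportional to $\sum_a\Psi(\zeta,a)|\zeta,a\rangle$. On the span of the allowed configurations, set

$$
H=\sum_v h_v,\qquad h_v=1-\sum_\zeta|\Psi_{v,\zeta}\rangle\langle\Psi_{v,\zeta}| . \tag{5}
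$$

Each $h_v$ is a projector that annihilates $\Psi$. Hence $\Psi$ is a zero-energy ground state. Two cases will be used.

*Lattice gases.* The site factors are $z^{n_v/2}$ and the bond factors are $1-n_vn_{v'}$. Then $P_y(\sigma)\propto z^{|\sigma|}Y(\sigma)$, where $|\sigma|$ is the particle number and $Y(\sigma)$ is the partition function of a row adjacent to $\sigma$.

The quantity $Z_m$ in Eq. (2) is the hard-core partition function of an open chain of $m$ sites. Two consecutive particles at distance $d$ leave $d-\kappa$ free sites between them in the adjacent row. Hence $Y(\sigma)=\prod_d Z_{d-\kappa}$, with one factor for each consecutive pair, and $Y(\emptyset)=t_+^L+t_-^L$. It follows that

$$
\Psi(\eta)\propto z^{|\eta|/2}\prod_{y=2}^{N-1}Y(\eta_y)^{-1/2}. \tag{6}
$$

Adding a particle at an available site $v$ multiplies Eq. (6) by $\sqrt{z_v}$. Therefore $b_v^\dagger b_v=(1+z_v)h_v$, which gives $H_{\rm gas}\Psi=0$ and $H_{\rm gas}\ge H$.

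*Zigzag chains.* Suppose the only bonds join $\tau_i$ to $\sigma_i$ and $\sigma_{i+1}$. The sum over either leg then factorizes, so $P_y$ is a product of nearest-neighbor factors. Thus $\Psi$ is a product over the sites and bonds of a triangular lattice, and $h_v$ acts only on $v$ and its at most six neighbors.

### C. Energy gap

Our main estimate is the following. *Under (H), there is $\gamma>0$, depending only on $q$ and $w$, such that for all $L$ and $N$*

$$
H\ \ge\ \gamma\,\big(1-|\Psi\rangle\langle\Psi|\big). \tag{7}
$$

The proof is in Appendix A. In particular, $H_{\rm gas}$ has a unique ground state. Its gap is bounded below uniformly in $L$, in $N$, and in $z$ on any compact subset of $(0,\infty)$.

## III. ENTANGLEMENT PROPERTIES

### A. Reduced density matrix

Let subsystem $A$ consist of rows $1,\dots,y$ and subsystem $B$ of the remaining rows. Equation (3) can be rearranged as

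$$
\Psi=\prod_{k<y}\frac{\psi_k(\eta_k,\eta_{k+1})}{\sqrt{P_{k+1}(\eta_{k+1})}}\ \ \psi_y(\eta_y,\eta_{y+1})\ \prod_{k>y}\frac{\psi_k(\eta_k,\eta_{k+1})}{\sqrt{P_k(\eta_k)}} .
$$

For fixed $\eta_y=\sigma$, the first product defines a vector $|A_\sigma\rangle$. Summing its squared modulus over $\eta_1$, then $\eta_2$, and so on, shows that it has unit norm. Different $\sigma$ give orthogonal vectors, because they differ in row $y$. The last product likewise defines orthonormal vectors $|B_\tau\rangle$. Consequently,

$$
|\Psi\rangle=\sum_{\sigma,\tau}\psi_y(\sigma,\tau)|A_\sigma\rangle|B_\tau\rangle,\qquad
\rho_A=\mathcal V\,\psi_y\psi_y^\dagger\,\mathcal V^\dagger , \tag{8}
$$

where $\mathcal V|\sigma\rangle=|A_\sigma\rangle$ is an isometry.

*For every $N$ and every cut, the nonzero eigenvalues of $\rho_A$ are therefore those of $\psi\psi^\dagger$, with the same multiplicities.* We write them as $e^{-\lambda_\alpha}$, with $\lambda_0$ the lowest level.

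The state does not split into independent ladders. If the two legs have maximal correlation coefficient $s>0$ under $P$, then rows at distance $k$ have maximal correlation $s^k$. This holds because successive transition operators in Eq. (4) are adjoints of one another.

### B. Entanglement spectrum and entropy of the lattice gases

For the lattice gases, $\psi\propto T(z)$, the classical row-to-row transfer matrix [4]. The nonzero spectrum of $\rho_A$ is thus that of

$$
M=\frac{T(z)T(z)^{\rm T}}{{\rm Tr}\,[T(z)T(z)^{\rm T}]} . \tag{9}
$$

On the triangular lattice this is Baxter's hard-hexagon transfer matrix [15]. The isometry $\mathcal V$ carries its commuting family to a family commuting with $\rho_A$. The entanglement Hamiltonian is therefore integrable, in the sense of Ref. [4], for every $N$ and $z$.

At $z_c=(11+5\sqrt5)/2$, with $L$ a multiple of three, the known solution gives the three-state Potts spectrum with $c=4/5$ [16]. By Eq. (7), the physical gap stays open through $z_c$. This is an exactly solvable 2D example of an entanglement transition without a bulk transition, a phenomenon pointed out in Ref. [17]. The same conclusion holds on the square lattice, although there the identification $c=1/2$ at $z_c\simeq3.796$ rests on numerical work [4].

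All entanglement entropies are also independent of $N$ and of the cut. For integer $k\ge2$, ${\rm Tr}\,M^k$ is the hard-core partition function on a torus of $2k$ rows, divided by the $k$th power of the ladder partition function. Their column transfer matrices are primitive, since an empty column is compatible with every column. The Perron–Frobenius theorem gives Rényi entropies $S_k=\alpha_kL+O(e^{-L/\ell_k})$, with no constant term.

### C. The unitary minimal series

We first realize general two-site gates. Consider an auxiliary ring of $2L$ sites of dimension $\chi\ge2$, with a Hermitian operator $X_j$ on each pair $(j,j+1)$. Put $V_{\rm o}=\prod_{j\,\rm odd}X_j$ and $V_{\rm e}=\prod_{j\,\rm even}X_j$.

*There is $\delta\in(0,1)$, depending only on $\chi$, with the following property. If $\|X_j-1\|\le\delta$ for all $j$, there is a zigzag chain satisfying (H) for which the nonzero spectrum of $\psi\psi^\dagger$ is that of $V_{\rm e}V_{\rm o}/{\rm Tr}[V_{\rm e}V_{\rm o}]$.*

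The proof uses the separability of operators near the identity [18]. Choose $\chi^2$ generic vectors $u_a\in\mathbb C^\chi$, and put $G=\sum_a|u_a\rangle\langle u_a|$ and $\varphi_a=G^{-1/2}u_a$. The operators $|\varphi_a\rangle\langle\varphi_a|$ form a basis of the Hermitian matrices and sum to $1$. Each overlap $\langle\varphi_a|\varphi_b\rangle=\langle u_a|G^{-1}|u_b\rangle$ is a rational function of the real coordinates of the vectors, and it is nonzero at $u_a=u_b$. For a generic choice, then, no overlap vanishes.

Expand

$$
X_j=\sum_{a,b}g^{(j)}_{ab}\,|\varphi_a\rangle\langle\varphi_a|\otimes|\varphi_b\rangle\langle\varphi_b| .
$$

All coefficients equal $1$ when $X_j=1$, so they lie in $[1/2,2]$ if $\delta$ is small. The map

$$
W_j=\sum_{a,b}\sqrt{g^{(j)}_{ab}}\;|a,b\rangle\langle\varphi_a\otimes\varphi_b|
$$

takes values in a physical site of dimension $q=\chi^4$ and satisfies $W_j^\dagger W_j=X_j$. Let $W_{\rm o}$ and $W_{\rm e}$ be the tensor products over odd and even $j$, and take $\psi\propto W_{\rm o}W_{\rm e}^\dagger$. With $\sigma_i=(a_i,b_i)$ and $\tau_i=(a_i',b_i')$, this reads

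$$
\psi(\sigma,\tau)\propto\prod_i\sqrt{g^{(2i-1)}_{\sigma_i}g^{(2i)}_{\tau_i}}\;\langle\varphi_{b_i}|\varphi_{a_i'}\rangle\,\langle\varphi_{a_{i+1}}|\varphi_{b_i'}\rangle . \tag{10}
$$

It is a zigzag chain with no vanishing factor, and $w$ depends only on $\chi$. Finally, $\psi\psi^\dagger\propto W_{\rm o}V_{\rm e}W_{\rm o}^\dagger$ has the same nonzero spectrum as $V_{\rm e}V_{\rm o}$. This proves the claim.

Now fix $n\ge3$ and take $\chi=n-1$. The $A_n$ height model [19,20] has heights $a_j\in\{1,\dots,n\}$ on a ring of length $2L$, with $|a_j-a_{j+1}|=1$. We use the sector $a_j\equiv j\pmod 2$. The Temperley–Lieb generator $e_j$ changes only $a_j$:

$$
\langle a,b',a'|e_j|a,b,a'\rangle=\delta_{aa'}\frac{\sqrt{\omega_b\omega_{b'}}}{\omega_a},\qquad \omega_a=\sin\frac{\pi a}{n+1}. \tag{11}
$$

For every $x>0$,

$$
\mathcal T_n=\prod_{j\,\rm even}(1+xe_j)\prod_{j\,\rm odd}(1+xe_j) \tag{12}
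$$

is the diagonal-to-diagonal transfer matrix of the critical model. The parameter $x$ only sets the anisotropy, and we choose $x=\delta/(8n)$. Denote the eigenvalues by $\Lambda_0\ge\Lambda_1\ge\cdots$.

Appendix B gives gates with $\|X_j-1\|\le\delta$ for which $V_{\rm e}V_{\rm o}$ is the direct sum of $\mathcal T_n$ and a block whose eigenvalues are at most $e^{-\delta/2}\Lambda_0$. Together with Eqs. (7) and (8), this proves our third result.

*For every $n\ge3$ there is a periodic, finite-range, uniformly gapped Hamiltonian on the triangular lattice whose unique ground state satisfies*

$$
\{\lambda_\alpha-\lambda_0\}\cap[0,\delta/2)=\{\ln(\Lambda_0/\Lambda_\alpha)\}\cap[0,\delta/2), \tag{13}
$$

*with multiplicities, for all $L$, all $N$ and every cut between rows.*

The scaling limit of this height model is the diagonal minimal CFT with [16,20]

$$
c=1-\frac6{n(n+1)},\qquad h_{r,s}=\frac{[(n+1)r-ns]^2-1}{4n(n+1)}, \tag{14}
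$$

where $1\le r<n$ and $1\le s\le n$. Conformal levels scale as $1/L$, while the window in Eq. (13) is independent of $L$. Every conformal level therefore enters the window for large $L$, and no extra level does.

Equation (13) is an exact lattice identity. We take the continuum identification (14) from the physics literature on solvable models and do not rederive it. For $n=3$, $\mathcal T_n$ is Onsager's critical transfer matrix, whose spectrum is known explicitly [15].

## IV. CONCLUSION

We have extended the hard-square and hard-hexagon entanglement spectra from two legs to two dimensions, with a gap that is uniform in the system size at every activity. The same gap bound gives a finite-range 2D model for every central charge in the unitary minimal series.

For $N>2$, our lattice gases use the modified activity (2). The ES of the model with a constant activity in all rows remains undetermined. It would also be useful to obtain a good numerical value for $\gamma$, and to reduce the local dimension $(n-1)^4$ used for the minimal series.

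## APPENDIX A: PROOF OF THE ENERGY GAP

The map $f\mapsto\sum_\eta f(\eta)\Psi(\eta)|\eta\rangle$ is unitary from $L^2(\mu)$ to the Hilbert space. It turns $h_v$ into $1-E_v$, where $E_v$ averages over site $v$ given all other sites. This is the usual RK correspondence [21]. It therefore suffices to prove, for real $f$, that

$$
{\rm Var}_\mu f\le\gamma^{-1}\sum_v\|f-E_vf\|^2 . \tag{A1}
$$

We show that the chain of rows forgets a local change of any initial row. We turn this into a variance bound and then apply the martingale method [22].

Below, $C,c,p>0$ depend only on $q$ and $w$, and $C,c$ may change from line to line. Distances are measured between columns around the ring. An *arc* is a set of consecutive columns, possibly all of them. Two laws are *$\epsilon$-close* if their total variation distance is at most $\epsilon$. By (H), setting sites to $0$ keeps a configuration allowed.

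### 1. Mixing along the ladder

A *pinning* fixes some sites of the two-leg ladder to allowed values. We need three facts about $P$.

**(a)** *Under any pinning, each value of a free site that is compatible with its pinned neighbors has probability at least $p$.*

For the value $0$, this follows from (H) after conditioning on all other sites. For another value, first require the free neighbors to be $0$.

**(b)** *Suppose two pinnings of the same sites agree within distance $d\ge2$ of an arc $J$. Then the ratio of the conditional laws on $J$ lies between $\exp(-Ce^{-cd})$ and $\exp(Ce^{-cd})$.*

Sample the two systems independently, exposing the pairs of columns at distances $d,d-1,\dots,1$ from $J$. At each step, all free sites in these columns are $0$ in both systems with probability at least $p^8$. Once this happens, the Markov property lets us use identical values further in.

The laws of the two columns adjacent to $J$ are thus $(1-p^8)^d$-close. They have the same support, and their nonzero probabilities are at least $p^4$. This gives the ratio bound for those columns, and averaging gives it for $J$.

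**(c)** *Condition $P$ on the complement of any arc. Every function $f\ge0$ on that arc satisfies*

$$
{\rm Ent}f\le C_1\big(E\,{\rm Ent}_\sigma f+E\,{\rm Ent}_\tau f\big),\qquad C_1=C_1(q,w)>1. \tag{A2}
$$

Here ${\rm Ent}f=E[f\ln(f/Ef)]$. The subscript $\sigma$ denotes the same functional conditional on $\tau$, and vice versa.

This is a case of Theorem 1.7 of Ref. [23]. That theorem gives block factorization of entropy, in particular (A2), for pair-interaction spin systems of bounded degree. It requires two bounds under all pinnings: a lower bound on nonzero one-site marginals, and an upper bound on the largest eigenvalue of the influence matrix. The entries of this matrix are $\Pr(v'=a'\mid v=a)-\Pr(v'=a')$ for $v\ne v'$, and zero for $v=v'$. The constant depends only on these bounds and the degree.

Fact (a) gives the first bound. Fact (b) bounds the absolute row sums of the influence matrix, which gives the second. The allowed configurations under any pinning are also connected by single-site changes, through the value $0$.

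### 2. Strips of fixed height

Let $\nu$ be the law under $\mu$ of at most $m$ consecutive rows, given all other rows. We also allow $\nu=P(\cdot\mid\sigma)$ or $\nu=P_y$, with $m=1$. We claim that

$$
{\rm Var}_\nu f\le C_m\sum_v\|f-E_v^\nu f\|_\nu^2 , \tag{A3}
$$

uniformly in $L$ and in the conditioning. Constants in this subsection may depend on $m$.

By (a), (b) and Eq. (3), the nonzero odds of a value against $0$ at one site are bounded above and below. They change by a factor at most $\exp(Ce^{-cd})$ if sites beyond distance $d\ge2$ are altered. Build a configuration on an arc by filling in one site at a time, and sum these errors. We find that boundary conditions agreeing within distance $d$ of the arc give laws on it that are $Ce^{-cd}$-close.

Next we couple the laws on an arc under two arbitrary boundary conditions, in the manner of Ref. [24]. Work inward in rounds. In each round, first sample $d_0$ columns at each end independently in the two copies. With probability bounded below, all these sites are $0$. If they are, couple successive pairs of columns optimally until a disagreement occurs or the arc is exhausted. Any failure starts a new round.

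Choose $d_0$ so that $\sum_{d\ge d_0}Ce^{-cd}\le1/2$. Each round is then the last with probability bounded below, and it creates at most $2m(d_0+1)$ disagreements. The expected number of disagreements is therefore bounded independently of the arc length.

Consider the dynamics that resamples a uniformly chosen arc of length $b<L$. Measure distance by the least number of allowed single-site changes. Start from two configurations differing at one site. The $b$ arcs containing that site remove the difference. At most two arcs lie at each distance $d$ from it, and each new disagreement adds at most $2$ to the distance. The expected distance after one step is at most

$$
1-\frac bL+\frac CL\sum_{d\ge1}\min\{1,be^{-cd}\}\le1-\frac b{2L}
$$

for a sufficiently large fixed $b$, since the sum is $O(\ln b)$.

By path coupling, this dynamics has gap at least $b/(2L)$ [25]. Hence ${\rm Var}_\nu f\le(2/b)\sum_I E\,{\rm Var}_I f$, where $I$ runs over arcs of length $b$ and ${\rm Var}_I$ is conditional on the complement of $I$. On each such arc the configuration space has bounded size, is connected by single-site changes, and has probabilities bounded below. So ${\rm Var}_I$ is at most a constant times the sum of its single-site terms. This proves (A3). The last observation also covers $L\le b$ directly.

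### 3. A light cone

Generate a row $\tau$ from the preceding row $\sigma$ using independent uniform variables $U_1,\dots,U_L\in[0,1)$. At site $j$, divide $[0,1)$ into intervals of lengths

$$
P(\tau_j=a\mid\sigma,\tau_1,\dots,\tau_{j-1}),\qquad a=0,1,\dots,q-1,
$$

in that order, and choose the value whose interval contains $U_j$. Thus $U_j<p$ forces $\tau_j=0$. Given $\sigma$, the earlier values enter only through $\tau_1$ and $\tau_{j-1}$.

Iterating $l\ge2$ times from a row $\xi$ gives a *run* $s_t(\xi,U)$, $0\le t\le l$. We also use runs in which the noise on specified columns is replaced by zero.

**(d)** *Suppose two runs share their initial row and their unmodified noise outside an arc $S$. For $r\ge l^2$, they agree at all times $t\le l$ and all distances greater than $r$ from $S$, except with probability $Ce^{-cr/l}$.*

First consider one step in which the input rows and the noise agree within distance $d$ of $j$. If site $1$ is within distance $d/2$ of $j$, fact (b) shows that the outputs at site $1$ agree except with probability $Ce^{-cd}$.

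Now consider the sites $k$ with $\max(1,j-d/4)\le k\le j$. Either they include site $1$, or one of them has $U_k<p$ except with probability $Ce^{-cd}$. In both cases we have a site of agreement in this range. By (b), agreement passes from each site to the next except with probability $Ce^{-cd}$, because $\tau_1$ either agrees or lies at distance at least $d/4$. The outputs at $j$ therefore differ with probability at most $Ce^{-cd}$.

For a column at distance $d$ from $S$, apply this estimate while shrinking the interval of agreement around it by $\lfloor(d-1)/l\rfloor$ per step. The total failure probability is at most $Cld\,e^{-cd/l}$. Summing over $d>r$ proves (d).

### 4. Loss of a local perturbation

Let the allowed rows $\xi,\xi'$ differ only at column $i$. Write $B(r)$ for the columns within distance $r$ of $i$. Let $O_t$ be the history of the run outside $B(2l^2)$ up to time $t$.

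**(e)** *The laws of $(O_l,s_l)$ started from $\xi$ and from $\xi'$ are $Ce^{-cl}$-close.*

We use local relative entropy, as was done for dynamics with product stationary measures in Ref. [26]. Here the entropy must be conditioned on the exterior history.

Fix either initial row and put $I_t=B(2l^2-tl)$. At step $t$, abbreviate $\sigma=s_t$, $\tau=s_{t+1}$, $I=I_t$ and $J=I_{t+1}$. For collections $X,Y$ of variables in these two rows, define

$$
R(X\mid Y)=E\ln\frac{\Pr(X\mid Y,O_t)}{P(X\mid Y)} .
$$

This quantity is nonnegative and obeys the chain rule. Put $d_t=R(\sigma_I\mid\sigma_{I^c})$. Fact (a) gives $d_0\le Cl^2$.

Given $\sigma$ and $O_t$, the row $\tau$ has law $P(\cdot\mid\sigma)$. Hence

$$
d_t=R(\sigma_I,\tau\mid\sigma_{I^c})\ge R(\sigma_I,\tau_I\mid\sigma_{I^c},\tau_{I^c})=:R_* ,
$$

and $R(\tau_I\mid\sigma,\tau_{I^c})=0$. Apply (A2) at fixed $O_t,\sigma_{I^c},\tau_{I^c}$ and average. This gives $R_*\le C_1R(\sigma_I\mid\sigma_{I^c},\tau)$. By the chain rule,

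$$
R(\tau_J\mid\tau_{J^c},\sigma_{I^c})\le R(\tau_I\mid\tau_{I^c},\sigma_{I^c})
=R_*-R(\sigma_I\mid\sigma_{I^c},\tau)\le(1-C_1^{-1})d_t .
$$

We now drop $\sigma_{I^c}$ from the conditioning on the left. This can only increase the conditional Shannon entropy of $\tau_J$. By (b), it changes the logarithm of the reference probability by at most $Ce^{-cl}$. Moreover, the information added in passing from $O_t$ to $O_{t+1}$ is already contained in $\tau_{J^c}$. Thus

$$
d_{t+1}=R(\tau_J\mid\tau_{J^c})\le(1-C_1^{-1})d_t+Ce^{-cl},
$$

and so $d_l\le Ce^{-cl}$.

By Pinsker's inequality, the law of $(O_l,s_l)$ changes by at most $Ce^{-cl}$ if $s_l$ is resampled on $I_l=B(l^2)$ from its equilibrium law given the rest of that row. By (d), the data that are not resampled have $Ce^{-cl}$-close laws under $\xi$ and $\xi'$. This proves (e).

We need the same statement in terms of the noise. Given the entire run, the noise variables are independent and uniform on their selected intervals, each of length at least $p$. Set the run to zero on $B(2l^2)$ and recompute these intervals. By (b), their endpoints at distance $d$ from this arc move by at most $Ce^{-cd}$. The conditional law of the noise outside $B(3l^2)$ is therefore $Ce^{-cl}$-close to a law that depends only on $O_l$. Together with (e), this gives:

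**(f)** *The joint laws of $s_l$ and the noise outside $B(3l^2)$, started from $\xi$ and from $\xi'$, are $Ce^{-cl}$-close.*

### 5. Correlations between distant rows

Let $F$ be any function of the final row, and put $g(\xi)=E\,F(s_l(\xi,U))$. We bound $g(\xi)-g(\xi')$ by local contributions to the variance of $F$.

Put $r_k=5\cdot2^kl^2$ for $k\ge0$. Let $s_l^{(k)}$ be the final row when the noise outside $B(r_k)$ is set to zero. Consider the pair

$$
\Big(U\text{ on }B(r_0)\setminus B(3l^2),\ \ s_l^{(0)}\text{ on }B(4l^2)\Big).
$$

It is a function of the noise in $B(r_0)$. By (d) and (f), its laws under $\xi$ and $\xi'$ are $Ce^{-cl}$-close. We can therefore couple two noise arrays $U,U'$ on $B(r_0)$, each with its original product law, so that these pairs agree except with probability $Ce^{-cl}$. Outside $B(r_0)$ we use common, independent noise.

Let $\mathcal B$ be the event $s_l(\xi,U)\ne s_l(\xi',U')$. We claim that

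$$
\Pr(\mathcal B)\le Ce^{-cl}. \tag{A4}
$$

On $B(4l^2)$, compare each run with its version $s_l^{(0)}$. Outside $B(4l^2)$, compare each run with the one whose initial row and noise are set to zero on $B(3l^2)$. These last two runs coincide whenever the coupled pairs agree. Each comparison involves only one noise array, so (d) applies and gives (A4).

Let $\mathcal F_k$ be generated by $U,U'$ on $B(r_k)$, with $\mathcal F_{-1}$ trivial. For $k\ge1$, let $\mathcal B_k\in\mathcal F_k$ be the event that the two rows $s_l^{(k)}$ differ on $B(3r_k/4)$. Inside this arc, compare each run with its truncation. Outside it, compare both with the common run whose initial row and noise vanish on $B(r_0)$. Fact (d) gives

$$
\Pr(\mathcal B\,\triangle\,\mathcal B_k)\le Ce^{-c2^kl}.
$$

With (A4), this shows that the martingale differences $m_k=E[1_{\mathcal B}\mid\mathcal F_k]-E[1_{\mathcal B}\mid\mathcal F_{k-1}]$ satisfy $\|m_k\|_2\le Ce^{-c2^kl}$ for all $k\ge0$.

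The difference $h=F(s_l(\xi,U))-F(s_l(\xi',U'))$ vanishes outside $\mathcal B$. Hence

$$
[1-\Pr(\mathcal B)]\,Eh={\rm Cov}(h,1_{\mathcal B})=\sum_k{\rm Cov}\big(E[h\mid\mathcal F_k],m_k\big).
$$

Define

$$
v_{i,k}(\xi)={\rm Var}\;E\big[F(s_l(\xi,U))\mid U\text{ on }B(r_k)\big].
$$

The noise outside $B(r_k)$ is independent of $\mathcal F_k$. So the standard deviation of $E[h\mid\mathcal F_k]$ is at most $\sqrt{v_{i,k}(\xi)}+\sqrt{v_{i,k}(\xi')}$. For $l$ large enough that $\Pr(\mathcal B)\le1/2$, the Cauchy–Schwarz inequality yields

$$
|g(\xi)-g(\xi')|^2\le C\sum_ke^{-c2^kl}\big[v_{i,k}(\xi)+v_{i,k}(\xi')\big]. \tag{A5}
$$

Decompose $F(s_l(\xi,U))$ into its orthogonal Efron–Stein components, indexed by sets of noise columns [27]. The quantity $v_{i,k}(\xi)$ sums their squared norms over the nonempty sets contained in $B(r_k)$. Each such set is counted for at most $2r_k+1$ centers $i$. Thus

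$$
\sum_iv_{i,k}(\xi)\le(2r_k+1)\,{\rm Var}(F\mid s_0=\xi). \tag{A6}
$$

Now draw $\xi$ from the law of $\eta_y$ given $\eta_{y-1}$, or from $P_1$ if $y=1$. Apply (A3) with $m=1$ to $g$. Its $i$th term is $\frac12E|g(\xi)-g(\xi')|^2$, where $\xi'$ results from resampling site $i$ and has the same law as $\xi$. Equations (A5) and (A6), with the law of total variance, give

$$
{\rm Var}\big(E[F(\eta_{y+l})\mid\eta_y]\ \big|\ \eta_{y-1}\big)\le\varepsilon_l^2\,{\rm Var}\big(F(\eta_{y+l})\mid\eta_{y-1}\big),\qquad\varepsilon_l\le Ce^{-cl}. \tag{A7}
$$

In other words, the maximal correlation of $\eta_y$ and $\eta_{y+l}$, given any values of the earlier rows, is at most $\varepsilon_l$. Maximal correlation is symmetric in its two arguments, so the bound also applies with the two rows interchanged.

### 6. The gap

Put $f_y=E[f\mid\eta_{\le y}]-E[f\mid\eta_{<y}]$, with $f_y=0$ for $y>N$. Then ${\rm Var}_\mu f=\sum_y\|f_y\|^2$. Let $G_y$ average over rows $y,\dots,\min(y+l-1,N)$, given all other rows.

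If $y+l>N$, then $G_yf_y=0$. Otherwise the Markov property gives $G_yf_y=E[f_y\mid\eta_{<y},\eta_{y+l}]$, so (A7) implies $\|G_yf_y\|\le\varepsilon_l\|f_y\|$. Also, $G_yf_y$ depends only on rows up to $y+l$ and has zero mean given $\eta_{<y}$. Therefore

$$
\|f_y\|^2=\langle f_y,f\rangle=\langle f_y,(1-G_y)f\rangle+\Big\langle G_yf_y,\sum_{k=y}^{y+l}f_k\Big\rangle .
$$

Apply the Cauchy–Schwarz inequality, divide by $\|f_y\|$, square, and sum over $y$. The result is

$$
{\rm Var}_\mu f\le2\sum_y\|(1-G_y)f\|^2+2(l+1)\varepsilon_l^2\,{\rm Var}_\mu f .
$$

Fix $l$, depending only on $q$ and $w$, so large that $(l+1)\varepsilon_l^2\le1/4$. Apply (A3) to each strip. Since every site belongs to at most $l$ strips, we obtain (A1) with $\gamma=1/(4lC_l)$. This proves Eq. (7).

## APPENDIX B: HEIGHT MODELS FROM GATES NEAR THE IDENTITY

Label the basis of each auxiliary site by the $n-1$ pairs $\{a,a+1\}$. Bond $j$ joins sites $j$ and $j+1$. Each of these sites assigns to bond $j$ the member of its pair with the parity of $j$. Call the bond *matched* if the two assignments agree, and let $\Pi_j$ project onto its unmatched states. States in which all bonds are matched correspond exactly to the height configurations of Sec. III C.

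Define

$$
e_j=\sum_{a\not\equiv j\ ({\rm mod}\ 2)}|\Omega_a\rangle\langle\Omega_a|,\qquad
|\Omega_a\rangle=\sum_{\substack{b=a\pm1\\1\le b\le n}}\sqrt{\frac{\omega_b}{\omega_a}}\;|\{a,b\}\rangle\otimes|\{a,b\}\rangle .
$$

The vectors in this sum are orthogonal and have squared norm $2\cos[\pi/(n+1)]$. Hence $0\le e_j\le2$. The operator $e_j$ annihilates states unmatched at $j$ and preserves the heights assigned to bonds $j\pm1$. On height configurations it agrees with Eq. (11). We take

$$
X_j=1+xe_j-\delta\,\Pi_j,\qquad x=\frac{\delta}{8n}, \tag{B1}
$$

so that $\|X_j-1\|\le\delta$.

The set $\mathcal D$ of unmatched bonds is conserved by all gates. In the sector $\mathcal D=\emptyset$, $V_{\rm e}V_{\rm o}$ equals $\mathcal T_n$. In any sector, its largest eigenvalue is

$$
\Lambda_{\mathcal D}=\big\|V_{\rm o}^{1/2}V_{\rm e}^{1/2}\big\|^2_{\mathcal D},
$$

where the subscript denotes restriction to that sector.

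Fix $\mathcal D\ne\emptyset$. Obtain an operator $Q$ from $V_{\rm o}^{1/2}V_{\rm e}^{1/2}$ by deleting every gate within distance $n$ of $\mathcal D$. Deleted odd gates can be factored out on the left, and deleted even gates on the right. Each unmatched gate equals $1-\delta$. At most $2n|\mathcal D|$ matched gates are deleted, and each has norm at most $1+2x$. Thus

$$
\Lambda_{\mathcal D}\le\big[(1-\delta)(1+2x)^{2n}\big]^{|\mathcal D|}\,\|Q\|_{\mathcal D}^2\le e^{-\delta|\mathcal D|/2}\,\|Q\|_{\mathcal D}^2 . \tag{B2}
$$

We next show that $\|Q\|_{\mathcal D}\le\|Q\|_\emptyset$. This is immediate if all gates were deleted. Otherwise, $Q$ leaves the heights on the deleted arcs fixed, and each of its blocks depends only on the heights at the ends of these arcs. The two ends of each maximal deleted arc are matched bonds at least $2n$ steps apart. Their heights have the correct parities, so they can be joined by an allowed height path. Every block of $Q$ in sector $\mathcal D$ therefore also occurs in the fully matched sector, which proves the inequality.

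On the fully matched sector $X_j\ge1$, so restoring the deleted gates cannot decrease the norm. Hence $\|Q\|_\emptyset^2\le\Lambda_0$. Equation (B2) now gives

$$
\Lambda_{\mathcal D}\le e^{-\delta/2}\Lambda_0\qquad(\mathcal D\ne\emptyset),
$$

which completes the proof of Eq. (13).
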